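# A three-dimensional Gale–Ryser theorem and the wide partition conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wide partition conjecture of Chow and Taylor extends Rota's basis conjecture from squares to wide Young diagrams. Even its free case, that every wide diagram is Latin, is known only for special shapes. We prove the fractional conjecture for all wide shapes and all matroids. We deduce that the free case holds with only $O(\log\lambda_i)$ extra symbols in row $i$, that it holds exactly for all sufficiently large blow-ups of every wide diagram, and that the conjecture holds asymptotically for all matroids. We prove corresponding results for the Latin tableau conjecture. The main tool is a characterization of the degree sequences of fractional partial Latin squares.

## 1. Introduction

For a partition $\lambda$, let $\lambda'$ be its conjugate. Put $\lambda[k]=\lambda_1+\dots+\lambda_k$, padding with zeros, so that $\lambda'[k]=\sum_i\min(\lambda_i,k)$. The partition is *wide* if $\nu[k]\ge\nu'[k]$ for all $k$ and all $\nu$ obtained from $\lambda$ by deleting some (possibly no) rows.

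A *Latin tableau* of shape $\lambda$ and content $\mu$ is a filling of the diagram in which symbol $k$ occurs $\mu_k$ times and no row or column repeats a symbol. We call $\lambda$ *Latin* if it has a Latin tableau of content $\lambda'$, that is, one whose $i$th row is a permutation of $[\lambda_i]=\{1,\dots,\lambda_i\}$. Let $\alpha_n(\lambda)$ be the largest size of a set of cells with at most $n$ in each row and column.

Chow, Fan, Goemans and Vondrák [7] put forward the following problems.

* **Wide partition conjecture (Chow–Taylor).** Let $\lambda$ be wide, and let $I_i$ be independent sets of a matroid with $|I_i|=\lambda_i$. Then each $I_i$ can be arranged in row $i$ so that the entries of each column are distinct and independent. The square case is Rota's basis conjecture.
* **Its free case.** Every wide partition is Latin.
* **Latin tableau conjecture** (a question in [7], a conjecture in [8]). If $|\mu|=|\lambda|$ and $\mu[n]\le\alpha_n(\lambda)$ for all $n$, then there is a Latin tableau of shape $\lambda$ and content $\mu$.

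In each case the hypothesis is necessary.

### Previous results

The free case was proved in [7] for two distinct row lengths and for some shapes with three or four, and was checked up to 65 cells. Allsop, Kotlar and Wanless [3] proved it for three distinct row lengths. Daugherty et al. [9] added several other families. For arbitrary wide shapes, Aharoni, Berger, Guo and Kotlar [2] proved a dual weakening: at least $|\lambda|$ pairs are needed to cover all admissible (row, column, symbol) triples. Chow and Tiefenbruck [8] proved that the Latin tableau conjecture correctly describes the first four parts of $\mu$.

For square shapes and general matroids, the fractional statement is due to Aharoni and Berger [1]. Asymptotic statements are due to Pokrovskiy [17], Montgomery and Sauermann [16], and Arndt et al. [4]. I know of no earlier fractional or asymptotic theorem for general wide shapes, even in the free case.

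### New results

The *blow-up* $\lambda^{(t)}$ is obtained by replacing every cell of $\lambda$ by a $t\times t$ square. Put
$$B_\lambda(k,l)=\sum_i\big(\min(\lambda_i,k)+\min(\lambda_i,l)-\lambda_i\big)_+ .$$
Wideness is equivalent to $B_\lambda(k,l)\le kl$ for all $k,l$ (Section 4). Below, $C$ is an absolute constant.

**Theorem 1 (free case).** Let $\lambda$ be wide.

(a) There are doubly stochastic $\lambda_i\times\lambda_i$ matrices $\rho_i$, padded with zeros, such that $\sum_i\rho_i(j,k)\le1$ for all $j,k$.

(b) Give each cell of row $i$ a list of at least $\lambda_i+C\log(2\lambda_i)$ symbols. Then the cells can be filled from their lists with no repetition in any row or column.

(c) $\lambda^{(t)}$ is Latin for every sufficiently large $t$.

(d) Let $m$ be the smallest part of $\lambda$. If $B_\lambda(k,l)\le\big(1-\frac{C\log 2m}{m}\big)kl$ for all $k,l$, then $\lambda$ is Latin.

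Part (a) is the max-flow min-cut half of the multiflow formulation in [7], and it implies the theorem of [2] by weak duality. For comparison with (b), greedy filling gives $2\lambda_i-1$.

**Theorem 2 (Latin tableau conjecture).** Let $\lambda$ be any partition of $N$.

(a) If $\mu$ is a partition of $N$ with $\mu[n]\le\alpha_n(\lambda)$ for all $n$, then for every sufficiently large $t$ there is a Latin tableau of shape $\lambda^{(t)}$ and content $\mu^{(t)}$.

(b) There is a Latin tableau of shape $\lambda$ whose content $\pi$ satisfies $\pi[\,n+\lceil C\log 2N\rceil\,]\ge\alpha_n(\lambda)$ for all $n$.

**Theorem 3 (all matroids).** Let $\lambda$ be a wide partition of $N$. Let $I_i$ be independent sets of a matroid with $|I_i|=\lambda_i$, made disjoint by taking parallel copies.

(a) There are doubly stochastic matrices $(x(e,j))_{e\in I_i,\,j\le\lambda_i}$, one for each $i$, such that every column vector $x(\cdot,j)$ lies in the independence polytope of the matroid.

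(b) All but $O(N^{11/12}\log^{1/6}N)$ cells can be filled so that row $i$ contains distinct elements of $I_i$ and every column is independent.

These theorems come from a symmetric statement. A *partial Latin square* is a set of triples in $X\times Y\times Z$, any two of which agree in at most one coordinate. A *fractional* partial Latin square is a function $\rho\ge0$ on $X\times Y\times Z$ whose sum over any one coordinate, with the other two fixed, is at most 1. The *degree* of an element of $X$, $Y$ or $Z$ is the total weight of the triples containing it.

**Theorem 4.** For partitions $r,c,s$ of $N$, the following are equivalent.

1. For all integers $k,l,n\ge0$,
$$r[k]+c[l]+s[n]\le N+kl+ln+nk.\tag{1}$$
2. There is a fractional partial Latin square with degree sequences $r,c,s$.
3. For every sufficiently large $t$ there is a partial Latin square with degree sequences $r^{(t)},c^{(t)},s^{(t)}$.

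The case $n=0$ of (1) is equivalent to the Gale–Ryser condition. For earlier work on degrees in partial Latin squares see [5, 10].

**What is not proved.** The three conjectures remain open in their exact form for arbitrary shapes. The thresholds for $t$ above depend on the partitions.

**The idea.** Write each row of $\lambda$ in decreasing order. Then $B_\lambda(k,l)$ counts the entries at most $l$ in the first $k$ columns. For wide $\lambda$, this filling therefore rules out every dual obstruction that is monotone and supermodular. We show that no other obstruction needs to be considered: after entropic regularization, each step of iterative scaling [19] preserves these properties, by the composition formula of total positivity [14].

We use standard facts on bipartite graphs, matroids and linear programming without further reference; see [18].

## 2. The fractional theorem

The parameter $\kappa$ in the next statement is needed only for Theorem 1(d).

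**Proposition 5.** Let $0<\kappa\le1$, and suppose that (1) holds with $kl$ replaced by $\kappa kl$. Then there is a fractional partial Latin square $\rho$ with degrees $r,c,s$ and $\sum_z\rho(x,y,z)\le\kappa$ for all $x,y$.

Let $X=[p]$, $Y=[q]$ and $Z$ index the parts of $r$, $c$ and $s$. Taking $(k,l,n)=(p,0,1)$, $(0,q,1)$, $(p,1,0)$ and $(1,q,0)$ gives
$$s_1\le\min(p,q),\qquad c_1\le p,\qquad r_1\le q .$$
Since $\min_n\big(n(k+l)+N-s[n]\big)=\sum_z\min(s_z,k+l)$, the hypothesis says exactly that
$$G(k,l):=\kappa kl-r[k]-c[l]+\sum_z\min(s_z,k+l)\ \ge\ 0\quad\text{for all }k,l.$$
Note that $G(0,0)=G(p,0)=G(0,q)=0$.

### Packings and potentials

Let $\Omega$ consist of $X\times Y\times Z$ together with all triples $(x,y,0)$, $(x,0,z)$, $(0,y,z)$, where $x\in X$, $y\in Y$, $z\in Z$. The added triples index slack variables. A *packing* is a function $\rho\ge0$ on $\Omega$ such that
$$\sum_{z\ge0}\rho(x,y,z)=\kappa,\qquad\sum_{y\ge0}\rho(x,y,z)=1,\qquad\sum_{x\ge0}\rho(x,y,z)=1\tag{2}$$
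whenever the two fixed coordinates are nonzero. Let $\deg\rho$ be the degree vector of its restriction to $X\times Y\times Z$. We want a packing with $\deg\rho=d:=(r,c,s)$.

A *potential* $\xi$ consists of real *weights* $\omega=(u,v,w)$ on $X,Y,Z$ and real functions $f,g,h$ on $X\times Y$, $X\times Z$, $Y\times Z$. Define the following linear functions of $\xi$:
$$\Phi(x,y,z)=f(x,y)+g(x,z)+h(y,z)-u(x)-v(y)-w(z),$$
$$\Phi(x,y,0)=f(x,y),\qquad\Phi(x,0,z)=g(x,z),\qquad\Phi(0,y,z)=h(y,z),$$
$$\operatorname{val}(\xi)=\kappa\sum f+\sum g+\sum h-\langle\omega,d\rangle .$$
By (2), every packing satisfies
$$\sum_{e\in\Omega}\rho(e)\Phi(e)=\operatorname{val}(\xi)+\langle\omega,d-\deg\rho\rangle.\tag{3}$$

Let $\Gamma=(\{0,\dots,p\}\times\{0,\dots,q\})\setminus\{(0,0)\}$. Extend $f$ by setting $f(x,0)=u(x)$, $f(0,y)=v(y)$, and $f(x,y)=0$ if $x>p$ or $y>q$. For $(k,l)\in\Gamma$ put
$$\theta(k,l)=f(k,l)-f(k+1,l)-f(k,l+1)+f(k+1,l+1).$$
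Then
$$f(x,y)=\sum_{k\ge x,\ l\ge y}\theta(k,l)\qquad\text{for }(x,y)\in\Gamma.\tag{4}$$

Let $A\subseteq\Omega$ consist, for each $z\in Z$, of the triples $(x,y,z)$ with $x,y\ge1$ and $x+y=s_z+1$, the triples $(x,0,z)$ with $x>s_z$, and the triples $(0,y,z)$ with $y>s_z$.

**Lemma 6.** For every potential,
$$\operatorname{val}(\xi)=\sum_{e\in A}\Phi(e)+\sum_{(k,l)\in\Gamma}G(k,l)\,\theta(k,l).\tag{5}$$

*Proof.* Each pair in $X\times Z$ or $Y\times Z$ lies in exactly one triple of $A$. Hence
$$\sum_{e\in A}\Phi(e)=\sum g+\sum h-\sum_z s_zw(z)-\sum_z\ \sum_{\substack{x,y\ge1\\x+y=s_z+1}}\big(u(x)+v(y)-f(x,y)\big).$$
By (4), $u(x)+v(y)-f(x,y)$ is the sum of $\theta(k,l)$ over all $(k,l)$ with $x\le k$ or $y\le l$. For fixed $(k,l)$, exactly $\min(s_z,k+l)$ pairs $(x,y)$ in the inner sum satisfy this. Also by (4),
$$\sum_{X\times Y} f=\sum_\Gamma kl\,\theta(k,l),\quad\sum_x r_xu(x)=\sum_\Gamma r[k]\,\theta(k,l),\quad\sum_y c_yv(y)=\sum_\Gamma c[l]\,\theta(k,l).$$
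Substituting gives (5). ∎

### Monge potentials suffice

Let $u,v,w$ be nonincreasing. Call a function $f$ on $X\times Y$ *$(u,v)$-Monge* if:

* **(M1)** $f$ is nonnegative and nonincreasing in each variable;
* **(M2)** $u(x)-f(x,y)$ is nonincreasing in $x$, and $v(y)-f(x,y)$ is nonincreasing in $y$;
* **(M3)** $f(x,y)+f(x',y')\ge f(x,y')+f(x',y)$ whenever $x<x'$ and $y<y'$.

A potential is *Monge* if its weights are nonincreasing and $f,g,h$ are $(u,v)$-, $(u,w)$- and $(v,w)$-Monge respectively.

For a Monge potential, $\theta\ge0$ on $\Gamma\setminus\{(p,0),(0,q)\}$. Indeed, use (M2) if $k=0$ or $l=0$; otherwise use (M1) if $k=p$ or $l=q$, and (M3) in the remaining cases. At the two excluded points $G$ vanishes. Therefore:
$$\text{if }\xi\text{ is Monge and }\Phi\ge0,\text{ then every term on the right of (5) is nonnegative.}\tag{6}$$

**Lemma 7.** Fix nonincreasing weights $\omega=(u,v,w)$. The function
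$$\Psi(f,g,h)=\kappa\sum_{X\times Y}(f+e^{-f})+\sum_{X\times Z}(g+e^{-g})+\sum_{Y\times Z}(h+e^{-h})+\sum_{X\times Y\times Z}e^{-\Phi}$$
attains its global minimum at a Monge potential. For this potential, define $\rho=e^{-\Phi}$ on $\Omega$, with an extra factor $\kappa$ on the triples $(x,y,0)$. Then $\Phi\ge0$, $\rho$ is a packing, and
$$\langle\omega,d-\deg\rho\rangle\le|\Omega|.\tag{7}$$

*Proof.* The function $\Psi$ is smooth and convex, and tends to infinity at infinity. The Monge triples $(f,g,h)$ form a closed set containing $(0,0,0)$. Let $(f,g,h)$ minimize $\Psi$ on this set.

With $g$ and $h$ fixed, the unique unconstrained minimizer $\tilde f$ of $\Psi(\cdot,g,h)$ is given by
$$e^{\tilde f(x,y)}=\sum_{z\ge0}\gamma_z\,U(x,z)\,V(y,z).$$
Here $\gamma_0=U(x,0)=V(y,0)=1$, and for $z\in Z$,
$$\gamma_z=e^{w(z)}/\kappa,\qquad U(x,z)=e^{u(x)-g(x,z)},\qquad V(y,z)=e^{v(y)-h(y,z)}.$$
We check that $\tilde f$ is $(u,v)$-Monge.

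*(M1).* The term $z=0$ gives $\tilde f\ge0$. By (M2) for $g$ and $h$, the function $U$ is nonincreasing in $x$ and $V$ is nonincreasing in $y$.

*(M2).* We have
$$e^{\tilde f(x,y)-u(x)}=e^{-u(x)}+\sum_{z\ge1}\gamma_z e^{-g(x,z)}V(y,z).$$
This is nondecreasing in $x$, because $u$ and $g$ are nonincreasing in $x$. The argument for $y$ is the same.

*(M3).* Every $2\times2$ minor of $U$ is nonpositive. This is (M3) for $g$ if the minor avoids column $0$, and (M2) for $g$ if it uses column $0$. The same holds for $V$. By Cauchy–Binet, every $2\times2$ minor of $U\operatorname{diag}(\gamma)V^{\mathsf T}$ is nonnegative, which is (M3) for $\tilde f$.

Minimality now forces $f=\tilde f$, so the partial derivatives of $\Psi$ in the $f$ variables vanish. The same argument, with the coordinates permuted and $1$ in place of $\kappa$, applies to $g$ and $h$. Thus $\nabla\Psi=0$, and $(f,g,h)$ is a global minimizer.

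The equations $\nabla\Psi=0$ are exactly the equations (2) for $\rho$. So $\rho$ is a packing, and consequently $\Phi\ge0$. By (6), $\operatorname{val}(\xi)\ge0$. Since $\rho\Phi\le\Phi e^{-\Phi}\le1$ pointwise, (3) gives (7). ∎

*Proof of Proposition 5.* The degree vectors of packings form a compact convex set $\mathcal D$, invariant under permutations of each of $X,Y,Z$. Suppose $d\notin\mathcal D$. By separation and scaling, there is $\omega$ with
$$\langle\omega,d\rangle>\max_{d'\in\mathcal D}\langle\omega,d'\rangle+|\Omega|.$$
Sort each of $u,v,w$ into nonincreasing order. The right side does not change. The left side does not decrease, because $r,c,s$ are nonincreasing. This contradicts (7). ∎

## 3. Blow-ups: proof of Theorem 4

For $3\Rightarrow2$, identify the $t$ copies of each element and divide by $t^2$. For $2\Rightarrow1$, let $a_1,a_2,a_3$ be the indicators of $x\le k$, $y\le l$, $z\le n$, and sum the inequality
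$$a_1+a_2+a_3\le1+a_1a_2+a_2a_3+a_3a_1$$
against $\rho$. Proposition 5 gives $1\Rightarrow2$.

It remains to prove $1\Rightarrow3$. Take $\kappa=1$. Let $\mathcal P$ be the nonempty polytope of packings with degree vector $d$, and let $S\subseteq\Omega$ be the union of their supports. To handle every large $t$ we must exclude divisibility obstructions. As in Wilson's argument for designs [20], we do so by finding a signed integer solution. Here it must be supported on $S$.

Call a linear function $L$ of $\xi$ *controlled* if there is a constant $K$ such that $0\le L(\xi)\le K\operatorname{val}(\xi)$ for all Monge $\xi$ with $\Phi\ge0$. Call $e\in\Omega$ *good* if $\Phi(e)$ is controlled. By (5) and (6), every element of $A$ is good, and $\theta(k,l)$ is controlled whenever $G(k,l)>0$.

**Lemma 8.** Every good triple belongs to $S$.

*Proof.* The maximum of $\sum_{e\notin S}\rho(e)$ over $\mathcal P$ is zero. By linear programming duality there is a potential $\xi^*$, with weights $\omega=(u,v,w)$, such that
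$$\operatorname{val}(\xi^*)=0,\qquad\Phi^*\ge0,\qquad\Phi^*\ge1\text{ outside }S.$$
By averaging, we may assume that $\xi^*$ is invariant under the permutations of $X,Y,Z$ that preserve $d$. Then elements of equal degree in the same class have equal weight. By (3), $d$ maximizes $\langle\omega,\cdot\rangle$ on $\mathcal D$. Since $\mathcal D$ is symmetric, $r_x>r_{x'}$ implies $u(x)\ge u(x')$, and likewise for $v$ and $w$. So the weights are nonincreasing.

For $\tau>0$, let $\xi_\tau$ and $\rho_\tau$ be given by Lemma 7 for the weights $\tau\omega$. For fixed weights, $\Psi$ differs from $\operatorname{val}+\sum_\Omega \exp(-\Phi)$ by a constant. Comparing $\xi_\tau$ with $\tau\xi^*$ therefore gives $\operatorname{val}(\xi_\tau)\le|\Omega|$. Hence a good triple $e$ satisfies $\rho_\tau(e)\ge\exp(-K|\Omega|)$ for all $\tau$.

On the other hand, (3) and (7) give
$$\tau\sum_\Omega\rho_\tau\Phi^*=\langle\tau\omega,d-\deg\rho_\tau\rangle\le|\Omega|.$$
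Letting $\tau\to\infty$ shows that $\Phi^*(e)=0$, so $e\in S$. ∎

**Lemma 9.** If $(k,l)\in\Gamma$ and $G(k,l)>0$, then $\theta(k,l)$ is an integer combination of functions $\Phi(e)$ with $e$ good.

*Proof.* Call a point of $\Gamma\cup\{(0,0)\}$ *tight* if $G$ vanishes there. Order points coordinatewise.

Suppose first that no tight point is $\ge(k,l)$. Then $k,l\ge1$, since $(p,0)$ and $(0,q)$ are tight. By (4), $(x,y,0)$ is good for every $(x,y)\ge(k,l)$ in $X\times Y$. The definition of $\theta(k,l)$ is then the required combination.

Now suppose that some tight point is $\ge(k,l)$. The function $G(p,j)=pj-c[j]$ is nondecreasing in $j$, so $k<p$. Similarly $l<q$. Choose tight points
$$(k_0,l_0)\le(k,l)\le(k_1,l_1)$$
with $\sigma_0=k_0+l_0$ as large as possible and $\sigma_1=k_1+l_1$ as small as possible.

We claim that $\sigma_0<s_z<\sigma_1$ for some $z$. If not, then on the box between these two points we have $G(i,j)=ij+a(i)+b(j)$ with $a,b$ convex. Therefore
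$$0\le G(k_0,l_1)+G(k_1,l_0)=-(k_1-k_0)(l_1-l_0),$$
so the box is a segment. Along it $G$ is convex and vanishes at both ends. This contradicts $G(k,l)>0$ and proves the claim.

Fix such a $z$. For $(x,y)\in\Gamma$ write $\varphi(x,y)=\Phi(x,y,z)$, and call $(x,y)$ good if $(x,y,z)$ is. On all of $\Gamma$, the difference $\varphi-f$ is a function of $x$ plus a function of $y$. So for $(i,j)\in\Gamma$ with $i<p$ and $j<q$,
$$\varphi(i,j)+\varphi(i+1,j+1)=\varphi(i+1,j)+\varphi(i,j+1)+\theta(i,j).\tag{8}$$
Thus, if $(i,j)$ is not tight and both $(i+1,j)$ and $(i,j+1)$ are good, then $(i,j)$ and $(i+1,j+1)$ are good. All points of $\Gamma$ with $x+y=s_z+1$ are good, because they give triples of $A$. We induct away from this antidiagonal in both directions.

* Let $(x,y)\ge(k,l)$ and $x+y\le s_z$. Then $(x,y)$ is not tight, because $s_z<\sigma_1$. In particular it is neither $(p,0)$ nor $(0,q)$, so $x<p$ and $y<q$. By downward induction on $x+y$, it is good.
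* Let $(x,y)\le(k+1,l+1)$ and $x+y\ge s_z+2$. If $x=0$ or $y=0$, then $(x,y,z)\in A$. Otherwise $(x-1,y-1)$ is not tight, because $s_z>\sigma_0$. By upward induction on $x+y$, the point $(x,y)$ is good.

So all four points of $\{k,k+1\}\times\{l,l+1\}$ are good, and (8) at $(k,l)$ is the required combination. ∎

By (5) and Lemmas 8 and 9, there is an integer-valued $\rho_0$, supported on $S$, with $\operatorname{val}(\xi)=\sum_\Omega\rho_0\Phi$ for every $\xi$. Comparing coefficients shows that $\rho_0$ satisfies (2) and has degree vector $d$. It may have negative entries.

Choose a rational $\rho_1\in\mathcal P$ with support $S$, and a positive integer $Q$ such that $Q\rho_1$ is integral. Write $t^2=aQ+b$ with $0\le b<Q$. For large $t$, the integer function $aQ\rho_1+b\rho_0$ is nonnegative. It defines a multiset of triples in $X\times Y\times Z$ with degree vector $t^2d$, in which every pair lies in at most $t^2$ triples.

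We finish by splitting elements, as in Hilton's method [12]. We use the following standard fact. If a bipartite multigraph has a multiple of $t$ edges, then its edges can be divided into $t$ classes of equal size so that a vertex of degree $\delta$ meets each class at most $\lceil\delta/t\rceil$ times. To prove it, split each vertex into $\lceil\delta/t\rceil$ vertices of degree at most $t$, apply König's edge-colouring theorem, and equalize the classes by swaps along alternating paths.

For each $x\in X$, apply this fact to the triples containing $x$, viewed as edges between $Y$ and $Z$. Replace $x$ by one copy for each class. Each copy has degree $tr_x$, and each pair containing a copy lies in at most $t$ triples.

Do the same for each $y\in Y$. Now $XY$ pairs have multiplicity at most 1, and all other pairs have multiplicity at most $t$. Doing the same for each $z\in Z$ gives a partial Latin square with degrees $r^{(t)},c^{(t)},s^{(t)}$. This proves Theorem 4. ∎

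## 4. Young diagrams

Suppose that two of the degree sequences of a fractional partial Latin square are $\lambda$ and $\lambda'$. Then its projection to these two coordinates is the indicator function of the diagram. Indeed, the first $l$ columns have total weight $\lambda'[l]=\sum_i\min(\lambda_i,l)$, while row $i$ contributes at most $\min(\lambda_i,l)$. So equality holds for every $i$ and $l$.

*Proof of Theorem 2(a).* At most $N-\lambda[k]-\lambda'[l]+kl$ cells lie outside the first $k$ rows and the first $l$ columns. Therefore
$$\mu[n]\le\alpha_n(\lambda)\le n(k+l)+N-\lambda[k]-\lambda'[l]+kl.$$
This is (1) for $(\lambda,\lambda',\mu)$. Apply Theorem 4 and the observation above. ∎

The next lemma is implicit in [2].

**Lemma 10.** A partition $\lambda$ is wide if and only if $B_\lambda(k,l)\le kl$ for all $k,l\ge0$.

*Proof.* As $\nu$ ranges over the partitions formed by subsets of the rows,
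$$B_\lambda(k,l)=\max_\nu\Big(\nu'[k]-\sum_i(\nu_i-l)_+\Big).$$
Also $\nu[k]=\min_{l\ge0}\big(kl+\sum_i(\nu_i-l)_+\big)$, with the minimum at $l=\nu_k$. The equivalence follows. ∎

*Proof of Theorem 1(a) and (c).* For $(r,c,s)=(\lambda',\lambda',\lambda)$ we have
$$G(k,l)=\kappa kl-B_\lambda(k,l).\tag{9}$$
By Lemma 10, Theorem 4 applies and gives a fractional partial Latin square $\rho$. Put $\rho_i(j,k)=\rho(j,k,i)$. By the observation above, $\rho_i$ is supported on $[\lambda_i]^2$ and is doubly stochastic there. This proves (a). The same reasoning applied to statement 3 of Theorem 4 proves (c). ∎

*Proof of Theorem 3(a).* Suppose the statement fails. By separation, there are real weights $w_j(e)$ such that
$$\sum_i\ \min_{\pi}\ \sum_{j\le\lambda_i}w_j(\pi(j))\ >\ \sum_j\ \max_{I\text{ independent}}w_j(I),\tag{10}$$
where $\pi$ ranges over bijections $[\lambda_i]\to I_i$.

Let $b_j(1)\ge b_j(2)\ge\dots\ge0$ be the weights of the elements chosen by the greedy algorithm for $w_j$, padded with zeros. The right side of (10) is $\sum_{j,k}b_j(k)$. The set $\{e:w_j(e)>b_j(k)\}$ has rank at most $k-1$. So at least $\lambda_i-k+1$ elements of $I_i$ satisfy $w_j(e)\le b_j(k)$.

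Let $\sigma$ be a permutation of $[\lambda_i]$. Treating the columns in decreasing order of $\sigma(j)$, we can choose distinct $\pi(j)\in I_i$ with $w_j(\pi(j))\le b_j(\sigma(j))$. Now average over a Birkhoff decomposition of the matrix $\rho_i$ from Theorem 1(a). The left side of (10) is then at most
$$\sum_i\sum_{j,k}\rho_i(j,k)\,b_j(k)\le\sum_{j,k}b_j(k),$$
a contradiction. ∎

## 5. Rounding with logarithmic error

The first lemma combines the linear algebra method of Beck and Fiala [6] with grouping in the manner of Karmarkar and Karp [15]. Write $x(W)=\sum_{e\in W}x(e)$, and call this the *mass* of $W$.

**Lemma 11.** Let a finite set $V$ be partitioned into blocks, and let $x\in[0,1]^V$ have mass 1 on each block. Suppose we are given linearly ordered subsets of $V$, called *chains*, with each element in at most three chains. Then there is $y\in\{0,1\}^V$ with mass 1 on each block such that
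$$|y(W)-x(W)|\le C_0\log(2+x(W))$$
for every initial segment $W$ of a chain. Here $C_0$ is an absolute constant.

*Proof.* We first obtain the bound $O(\log(2+M))$, where $M$ is the mass of the whole chain. We modify $x$ gradually, preserving the block sums. An entry is *live* if it lies in $(0,1)$, and only live entries change.

Each chain passes through phases. A phase that begins with $n$ live entries in the chain ends as soon as at most $n/2$ remain. If $n<32$ at the start of a phase, we abandon the chain; its segment sums subsequently change by less than 32.

Otherwise let $M'$ be the mass of its live entries, and put $\delta=64M'/n$. During the phase we preserve the masses of the following initial segments of these $n$ entries:

* the segment consisting of all of them;
* for each integer $1\le i\le n/64$, the shortest segment of mass at least $i\delta$, and the segment one entry shorter.

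This imposes at most $n/32+1\le n/16$ equations. The total mass of the chain is preserved until it is abandoned, so $M'\le\min(M,n)$.

Each initial segment of the $n$ entries is either preserved or lies between two preserved segments (allowing the empty one) whose masses differ by less than $\delta$. Entries stay nonnegative, so its mass changes during the phase by at most $\delta\le64\min(1,M/n)$. Since $n$ at least halves from one phase to the next, the total change is $O(\log(2+M))$.

Suppose $L>0$ entries are live. The chains impose at most $3L/8$ equations. A block with a live entry has at least two, so the blocks impose at most $L/2$ equations. Hence some nonzero direction on the live entries respects all the equations. Move along it until another entry reaches 0 or 1. The process ends at a 0–1 vector.

To get the stated bound, first cut every chain into consecutive pieces. Piece $a=0,1,\dots$ ends when the cumulative mass first reaches $2^{2^a}$, or when the chain ends. Apply the result just proved to the pieces; the error within piece $a$ is $O(2^a)$. An initial segment $W$ meets piece $a\ge1$ only if $x(W)\ge2^{2^{a-1}}$. Summing the errors proves the lemma. ∎

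**Lemma 12.** Let $T$ assign positive integers to the edges of a bipartite graph. Suppose that, for all $k$, each vertex meets at most $k$ edges with $T\le k$. Then there is a proper edge colouring in which, for all $k$, at least $|\{T\le k\}|$ edges have colours in $[k]$.

*Proof.* Insert the edges in increasing order of $T$, using only colours in $[k]$ while inserting those with $T=k$. When such an edge is inserted, one end misses a colour $a\in[k]$ and the other misses a colour $b\in[k]$. If $a\ne b$, swap $a$ and $b$ on the maximal alternating path starting at the second end. By bipartiteness this path avoids the first end. Give the new edge colour $a$.

The swap can shrink only class $a$, and by at most one, and the new edge makes up for this. So no colour class ever shrinks, which gives the result. ∎

Put $\Delta(k)=\lceil C_0\log(2+k)\rceil$. Suppose that $\rho_i$ are doubly stochastic $\lambda_i\times\lambda_i$ matrices with $\sum_i\rho_i(j,k)\le\kappa\le1$. Apply Lemma 11 to the entries $\rho_i(j,k)$. Take one block for each cell $(i,j)$ of the diagram, and one chain for each row and each column of the diagram, ordered by $k$. We obtain values $T(i,j)\in[\lambda_i]$ such that
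$$\#\{j:T(i,j)\le k\}\ge k-\Delta(k)\qquad(0\le k\le\lambda_i),\tag{11}$$
$$\#\{i:T(i,j)\le k\}\le\kappa k+\Delta(k)\qquad(k\ge0).\tag{12}$$

*Proof of Theorem 1(b).* We use Galvin's theorem [11] in the form given in [7, Proposition 6]. If the line graph of a bipartite graph is oriented so that every clique is acyclic, then it can be coloured from any lists whose sizes exceed the outdegrees.

Take $\kappa=1$ and order all cells by $T$, breaking ties arbitrarily. Direct each cell towards the later cells of its row and the earlier cells of its column. Every clique is acyclic. By (11) and (12), a cell of row $i$ with $T=k$ has outdegree at most
$$\big(\lambda_i-k+\Delta(k-1)\big)+\big(k+\Delta(k)-1\big)<\lambda_i+2\Delta(\lambda_i).$$
So lists of size $\lambda_i+2\Delta(\lambda_i)$ suffice. ∎

*Proof of Theorem 1(d).* Choose $C$ so that $2\Delta(2k)\le C\log2k$ for all $k\ge1$, and put $\varepsilon=C\log(2m)/m$. The hypothesis forces $\varepsilon<1$, since $B_\lambda(m,m)>0$. The sequence $\log(2k)/k$ is nonincreasing, so $2\Delta(2k)\le\varepsilon k$ for all $k\ge m$. By (9) and Proposition 5, we may take $\kappa=1-\varepsilon$ in (12).

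Rank the cells of row $i$ from 1 to $\lambda_i$ in increasing order of $T$. For $k\ge m$ put $k'=k+\Delta(2k)\le2k$. Every cell of rank at most $k$ has $T\le k'$: this is trivial if $k'\ge\lambda_i$, and follows from (11) otherwise. By (12), the number of such cells in a column is at most
$$(1-\varepsilon)k'+\Delta(k')\le(1-\varepsilon)k+2\Delta(2k)\le k.$$

In particular, the cells of rank at most $m$ form a bipartite graph with row degrees $m$ and column degrees at most $m$. Replace their ranks by a proper edge colouring with colours $[m]$.

Now, for every $k$, there are exactly $\lambda'[k]$ cells of rank at most $k$, with at most $k$ in each row and column. Lemma 12 gives a proper colouring with at least $\lambda'[k]$ cells coloured from $[k]$. Row $i$ contains at most $\min(\lambda_i,k)$ of them, so equality holds for all $i$ and $k$. Thus row $i$ contains exactly $1,\dots,\lambda_i$. ∎

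*Proof of Theorem 2(b).* By max-flow min-cut, $\alpha_n=\alpha_n(\lambda)$ is a minimum of affine functions of $n$. So the differences $\mu_n=\alpha_n-\alpha_{n-1}$ form a partition of $N$. As in the proof of part (a), Theorem 4 gives a fractional partial Latin square with degrees $(\lambda,\lambda',\mu)$, and it has mass 1 on each cell of $\lambda$.

Apply Lemma 11 with the row chains, the column chains, and one further chain containing all entries, each ordered by symbol. Write $\Delta=\Delta(N)$. We obtain $T$ such that at least $\alpha_n-\Delta$ cells have $T\le n$, with at most $n+\Delta$ of them in any row or column.

Apply Lemma 12 to $T+\Delta$ and sort the colour classes by size. The content satisfies $\pi[n+\Delta]\ge\alpha_n-\Delta$. The next $\Delta$ classes either contain at least $\Delta$ cells or exhaust the diagram. Hence $\pi[n+2\Delta]\ge\alpha_n$. ∎

## 6. Proof of Theorem 3(b)

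For a matroid $M$, let $\chi(M)$ be the least number of independent sets that cover it. We use the following theorem of Arndt, Moseley, Pruhs, Swamy and Zlatin [4, Theorem 1.6].

> There is an absolute constant $C_1$ with the following property. Let $\varepsilon>0$, and let $M_1,M_2$ be loopless matroids on the same $n$ elements, with $\beta=\max(\chi(M_1),\chi(M_2))\ge C_1\varepsilon^{-5}\log n$. Then the ground set can be partitioned into at most $(1+\varepsilon)\beta$ common independent sets.

Assume $N$ is large. Let $M_1$ be the given matroid on $E=\bigsqcup_i I_i$. Let $M_2$ be the partition matroid that allows one element from each $I_i$. Put
$$\varepsilon=N^{-1/12}\log^{1/6}N,\qquad b=\lceil C_1\varepsilon^{-5}\log2N\rceil,\qquad\beta=\lceil(1+\varepsilon)b\rceil .$$

Divide the column indices into consecutive groups $J$ of size $b$, extending the last group past $\lambda_1$ if necessary. Take $x$ from Theorem 3(a). Independently assign each $e\in E$ to group $J$ with probability $\sum_{j\in J}x(e,j)$. Let $E_J$ be the set assigned to $J$.

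We argue as in Karger's matroid sampling [13]. For a flat $F$ of $M_1$ of rank $k\ge1$, the expected size of $E_J\cap F$ is at most $bk$. By Chernoff's bound,
$$\Pr\big(|E_J\cap F|>\beta k\big)\le e^{-\varepsilon^2bk/3}\le N^{-4k}.$$
Similarly $\Pr(|E_J\cap I_i|>\beta)\le N^{-4}$. There are at most $N$ groups, $N$ rows, and $N^k$ flats of rank $k$. So some assignment avoids all these events. By Edmonds' covering theorem, both matroids then have $\chi\le\beta$ on each $E_J$.

To make the value exactly $\beta$, add to both matroids a direct summand of $\beta$ parallel elements. The ground set still has at most $2N$ elements. Apply the quoted theorem and remove the added elements. This partitions $E_J$ into at most $(1+\varepsilon)\beta\le(1+3\varepsilon)b$ common independent sets. Keep the $b$ largest and assign them to the columns of $J$. Over all groups, at most $3\varepsilon N$ elements are lost.

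Put an element of $I_i$ assigned to column $j$ in cell $(i,j)$, and discard it if $j>\lambda_i$. Elements of $I_i$ go only to groups that meet $[\lambda_i]$, so at most $b$ are discarded from each row. In a wide partition the $i$th smallest part is at least $i$, so there are at most $\sqrt{2N}$ rows. The number of empty cells is therefore at most
$$3\varepsilon N+b\sqrt{2N}=O\big(N^{11/12}\log^{1/6}N\big).\qquad∎$$

## 7. The remaining problem

**Conjecture.** If partitions $r,c,s$ of $N$ satisfy (1), then there is a partial Latin square with degree sequences $r,c,s$.

This is Theorem 4 with $t=1$. By Section 4, it implies both the Latin tableau conjecture and the free case of the wide partition conjecture. Sections 2 and 3 show that it has no fractional obstruction and no divisibility obstruction.
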